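# Dark solitons minimize the energy on thin cylinders: a proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laire, Gravejat and Smets proved that, at fixed momentum, dark solitons minimize the Ginzburg–Landau energy on a cylinder exactly when its circumference is at most a critical value. We give a short, self-contained proof. For thin cylinders we compare a function with its transverse mean, using only the Cauchy–Schwarz and Poincaré inequalities. For wide cylinders we use a test function with separated variables. The proof also gives an explicit bound on the threshold that is independent of the momentum, and it works for compact cross-sections of any dimension.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\langle a,b\rangle=\operatorname{Re}(a\bar b)$. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R\times\mathbb T)$. For $\Omega=\mathbb R$ or $\mathbb R\times\mathbb T$, put
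$$X(\Omega)=\{\psi\in H^1_{\rm loc}(\Omega;\mathbb C):\ \nabla\psi\in L^2,\ 1-|\psi|^2\in L^2\}.$$
The energies are
$$E(u)=\int_{\mathbb R}\Big(\tfrac12|u'|^2+\tfrac14(1-|u|^2)^2\Big),$$
$$E_\lambda(\psi)=\tfrac12\|\partial_x\psi\|^2+\tfrac{\lambda^2}2\|\partial_y\psi\|^2+\tfrac14\big\|1-|\psi|^2\big\|^2 .$$
The parameter $\lambda>0$ is the inverse of the circumference before rescaling.

We recall the untwisted momentum of [1, 2, 5]. If $u\in X(\mathbb R)$, then $1-|u|\in H^1(\mathbb R)$, so $|u|\to1$ at $\pm\infty$. Set
$$[P](u)=\frac12\lim_{\substack{a\to-\infty\\ b\to+\infty}}\Big(\int_a^b\langle iu',u\rangle+\arg u(b)-\arg u(a)\Big)\pmod\pi. \tag{1}$$
The limit exists because, near $\pm\infty$, we can write $u=\rho e^{i\theta}$, and $\langle iu',u\rangle+\theta'=(1-\rho^2)\theta'$ is integrable there.

For $\psi\in X(\mathbb R\times\mathbb T)$, write
$$\psi=v+w,\qquad v(x)=\int_{\mathbb T}\psi(x,y)\,dy .$$
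Then $v\in X(\mathbb R)$ and $w\in H^1(\mathbb R\times\mathbb T)$, as the proof of Lemma 1 will show. The momentum of $\psi$ is defined by
$$[P](\psi)=[P](v)+\frac12\int_{\mathbb R\times\mathbb T}\langle i\partial_xw,w\rangle\pmod\pi. \tag{2}$$

For $p\in\mathbb R/\pi\mathbb Z$, let
$$\mathfrak I(p)=\inf\{E(u):u\in X(\mathbb R),\ [P](u)=p\},$$
$$\mathcal I_\lambda(p)=\inf\{E_\lambda(\psi):\psi\in X(\mathbb R\times\mathbb T),\ [P](\psi)=p\}.$$
Functions of $x$ alone are admissible in the second problem, so $\mathcal I_\lambda\le\mathfrak I$.

The dark solitons are
$$\mathfrak u_c(x)=\sqrt{\tfrac{2-c^2}{2}}\,\tanh\Big(\tfrac{\sqrt{2-c^2}}2\,x\Big)+\frac{ic}{\sqrt2},\qquad |c|<\sqrt2 .$$
For each $p\neq0$, exactly one of them, denoted $\mathfrak u_{c_p}$, has momentum $p$ (see Section 2).

**Theorem.** *Let $p\in\mathbb R/\pi\mathbb Z$, $p\ne0$. There exists $\lambda_p>0$ with the following properties.*

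*(i) For $\lambda\ge\lambda_p$, we have $\mathcal I_\lambda(p)=\mathfrak I(p)$, and $\mathfrak u_{c_p}$ is a minimizer. For $\lambda>\lambda_p$, it is the only minimizer up to translation and phase shift.*

*(ii) For $0<\lambda<\lambda_p$, we have $\mathcal I_\lambda(p)<\mathfrak I(p)$, and no minimizer depends only on $x$.*

*(iii) $\lambda_p^2\le 3/(8\pi^2)$.*

The restriction $p\neq0$ is implicit in [1], where $c_p$ is defined only for $p\ne0$. It is also necessary: for $p=0$ both infima vanish for every $\lambda$, and the minimizers are the constants of modulus one.

### Previous results

Parts (i) and (ii) are the main theorem of de Laire, Gravejat and Smets [1]. Their proof follows a strategy of Terracini, Tzvetkov and Visciglia [6]. It first shows that almost minimizers converge to a soliton as $\lambda\to\infty$. It then proves local minimality by modulation and coercivity estimates, separately for grey and black solitons. Small $\lambda$ is treated with a vortex pair. The existence of minimizers for all $\lambda$, which is not part of this theorem, is proved in [2].

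Mariş and Mur [3] gave a shorter approach, valid for general nonlinearities. Their threshold theorem [3, Theorem 1.1(iii)] requires second-order information: it assumes that the one-dimensional minimal energy is twice differentiable at the given momentum. In our normalization it is stated for $0<p<\pi/2$, whereas the black soliton has $p=\pi/2$. Neither threshold theorem states a bound on $\lambda_p$.

On a strip, Aftalion and Nguyen [7] found the critical width for a related stationary problem. Solutions bifurcating from dark solitons at explicit widths are constructed in [8, 9].

### What is new

The main observation is that $\mathfrak I$ is Lipschitz, while by (2) the momenta of $\psi$ and of its mean $v$ differ by a term that is *quadratic* in $w$. Every error made in replacing $\psi$ by $v$ is therefore quadratic in $w$, with a universal constant, and the kinetic energy of $w$ absorbs it. This gives an inequality valid on the whole energy space (Lemma 1).

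The splitting $\psi=v+w$ and the Lipschitz bound both appear in [1]. There, the energy comparison with $v$ is used near a soliton, and the Lipschitz bound is applied to the slices $\psi(\cdot,y)$, which gives only an asymptotic statement. Applying it to $v$ removes the need for compactness, modulation, spectral theory, slice momenta and second derivatives of $\mathfrak I$. All momenta are treated at once.

For small $\lambda$, we replace the vortex pair by a function $1+\chi(y)h(x)$ whose energy and momentum are computed exactly (Lemma 2). To my knowledge, part (iii) and the extension to cross-sections of arbitrary dimension (Section 5) are also new.

The only other ingredient is the classical one-dimensional characterization of dark solitons [4, 5], which [1] quotes. We state it in Section 2 and prove it in Section 4, so that no step relies on a result from the references.

## 2. The problem on the line

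We parametrize the solitons by an angle $\alpha\in(0,\pi)$:
$$U_\alpha=\cos\alpha+is_\alpha,\qquad s_\alpha(x)=\sin\alpha\,\tanh\frac{x\sin\alpha}{\sqrt2}.$$
Thus $U_\alpha=i\,\mathfrak u_c$ with $c=-\sqrt2\cos\alpha$. We have $U_\alpha(\pm\infty)=e^{\pm i\alpha}$ and
$$\sqrt2\,s_\alpha'=\sin^2\alpha-s_\alpha^2=1-|U_\alpha|^2,\qquad \langle iU_\alpha',U_\alpha\rangle=-s_\alpha'\cos\alpha. \tag{3}$$
Hence
$$E(U_\alpha)=\int_{\mathbb R}(s_\alpha')^2=\frac{2\sqrt2}3\sin^3\alpha,\qquad [P](U_\alpha)=p_\alpha:=\alpha-\sin\alpha\cos\alpha .$$
Since $dp_\alpha/d\alpha=2\sin^2\alpha$, the map $\alpha\mapsto p_\alpha$ is an increasing bijection of $(0,\pi)$ onto itself.

Define a continuous, even, $\pi$-periodic function $J$ by $J(0)=0$ and $J(p_\alpha)=E(U_\alpha)$. Then
$$J'(p_\alpha)=\sqrt2\cos\alpha .$$
So $J$ is $\sqrt2$-Lipschitz on $\mathbb R$, strictly concave on $[0,\pi]$, and positive on $(0,\pi)$.

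**Proposition** ([4, 5]). *Every $u\in X(\mathbb R)$ satisfies $E(u)\ge J([P](u))$. If $[P](u)\neq0$, equality holds only when $u$ is a dark soliton, up to translation and phase shift. In particular, $\mathfrak I=J$.*

## 3. Proof of the theorem

### Thin cylinders

**Lemma 1.** *For all $\psi\in X(\mathbb R\times\mathbb T)$ and $\lambda>0$,*
$$E_\lambda(\psi)\ \ge\ J([P](\psi))+\frac12\Big(\lambda^2-\frac3{8\pi^2}\Big)\|\partial_y\psi\|^2 .$$

*Proof.* Since $w$ has mean zero in $y$, orthogonality and the Poincaré inequality give
$$\|\partial_x\psi\|^2=\|v'\|^2+\|\partial_xw\|^2,\qquad 4\pi^2\|w\|^2\le\|\partial_y\psi\|^2. \tag{4}$$
Put $\eta=1-|v|^2\le1$ and $\sigma=\int_{\mathbb T}|w|^2dy\ge0$. The mean of $1-|\psi|^2$ in $y$ is $\eta-\sigma$, so by Cauchy–Schwarz
$$\int_{\mathbb T}(1-|\psi|^2)^2\,dy\ \ge\ (\eta-\sigma)^2\ \ge\ \eta^2-2\sigma. \tag{5}$$
From (4) and (5) we obtain $w\in H^1(\mathbb R\times\mathbb T)$, $v\in X(\mathbb R)$, and
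$$E_\lambda(\psi)\ \ge\ E(v)+\tfrac12\|\partial_xw\|^2+\tfrac{\lambda^2}2\|\partial_y\psi\|^2-\tfrac12\|w\|^2. \tag{6}$$
On the other hand, (2), the Lipschitz bound on $J$ and the Proposition give
$$J([P](\psi))\ \le\ J([P](v))+\tfrac1{\sqrt2}\|\partial_xw\|\,\|w\|\ \le\ E(v)+\tfrac12\|\partial_xw\|^2+\tfrac14\|w\|^2. \tag{7}$$
Subtracting (7) from (6) yields
$$E_\lambda(\psi)-J([P](\psi))\ \ge\ \tfrac{\lambda^2}2\|\partial_y\psi\|^2-\tfrac34\|w\|^2 .$$
The Poincaré inequality in (4) finishes the proof. ∎

### Wide cylinders

**Lemma 2.** *For $0<p<\pi$, we have $\mathcal I_\lambda(p)\to0$ as $\lambda\to0$.*

*Proof.* The test function runs slowly once around the unit circle for a fraction $p/\pi$ of the values of $y$, and stays near $1$ for the others.

Given $R>0$, let $h(x)=e^{-ix/R}-1$ on $[0,2\pi R]$, and $h=0$ elsewhere. Then $h\in H^1(\mathbb R)$, $|1+h|=1$, and
$$\int\langle ih',h\rangle=2\pi,\qquad\int|h'|^2=\frac{2\pi}R,\qquad\int|h|^2=4\pi R,\qquad\int|h|^4=12\pi R .$$
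Take a smooth function $\chi:\mathbb T\to\mathbb R$ with $\int\chi^2=p/\pi$, and set
$$\psi(x,y)=1+\chi(y)h(x).$$
With $\chi_0=\int\chi$, we have $v=1+\chi_0h$ and $w=(\chi-\chi_0)h$. Since $\int h'=0$, formulas (1) and (2) give
$$[P](\psi)=\pi\chi_0^2+\pi\int(\chi-\chi_0)^2=\pi\int\chi^2=p .$$
From $|1+h|=1$ we get $1-|\psi|^2=\chi(1-\chi)|h|^2$. Therefore
$$E_\lambda(\psi)=\frac pR+3\pi R\int\chi^2(1-\chi)^2+2\pi R\lambda^2\int(\chi')^2 .$$

Given $\varepsilon>0$, first choose $R$ so that the first term is less than $\varepsilon$. Next choose $\chi$ so that the second term is less than $\varepsilon$. To do so, approximate in $L^4$ the indicator of a set of measure $p/\pi$ by smooth functions, and multiply them by constants tending to $1$ to restore $\int\chi^2=p/\pi$. With $R$ and $\chi$ fixed, the third term is less than $\varepsilon$ for all small $\lambda$. ∎

### Conclusion

This last step is essentially that of [1]. Since $\mathcal I_\lambda(p)\le\mathfrak I(p)=J(p)$, we have
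$$S:=\{\lambda>0:\mathcal I_\lambda(p)=\mathfrak I(p)\}=\bigcap_{[P](\psi)=p}\{\lambda>0:E_\lambda(\psi)\ge J(p)\}.$$
Each map $\lambda\mapsto E_\lambda(\psi)$ is continuous and nondecreasing. So $S$ is closed in $(0,\infty)$, and it contains every number larger than one of its elements. By Lemma 1, $S$ contains $\sqrt{3/(8\pi^2)}$. By Lemma 2 and $J(p)>0$, it contains no small $\lambda$. Hence $S=[\lambda_p,\infty)$ with $\lambda_p>0$, and (iii) holds.

If $\lambda\ge\lambda_p$, then $E_\lambda(\mathfrak u_{c_p})=J(p)=\mathcal I_\lambda(p)$, so $\mathfrak u_{c_p}$ is a minimizer. If $\lambda>\lambda_p$ and $\psi$ is any minimizer, then
$$J(p)=E_{\lambda_p}(\psi)+\tfrac12(\lambda^2-\lambda_p^2)\|\partial_y\psi\|^2\ \ge\ J(p)+\tfrac12(\lambda^2-\lambda_p^2)\|\partial_y\psi\|^2 .$$
Thus $\partial_y\psi=0$. By the Proposition, $\psi$ is $\mathfrak u_{c_p}$ up to translation and phase shift. This proves (i).

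If $\lambda<\lambda_p$, then $\mathcal I_\lambda(p)<\mathfrak I(p)$ by the definition of $S$. An admissible function of $x$ alone has energy at least $\mathfrak I(p)$, so it is not a minimizer. This proves (ii). ∎

## 4. A direct proof of the one-dimensional Proposition

We complete squares, in the manner of Bogomolny. The argument refines the familiar estimate of the momentum by the energy and the minimum of the modulus (see [4]).

Let $u\in X(\mathbb R)$. Put $\rho=|u|$, $\eta=1-\rho^2$ and $m=\inf\rho\in[0,1]$. Where $\rho>0$, write locally $u=\rho e^{i\theta}$. We choose a real representative $q\ge0$ of $[P](u)$ as follows.

- If $m>0$, the phase is global and we take $q=\frac12\int\eta\theta'$. We may assume $q\ge0$ after replacing $u$ by $\bar u$. This is harmless because $J$ is even and $\overline{U_\alpha}=-U_{\pi-\alpha}$.
- If $m=0$, we take $q\in[0,\pi)$. Every term below with a factor $m$ is then read as $0$. We also read $\rho\theta'$ as $0$ on the zero set of $u$, where $u'=0$ and $\rho'=0$ almost everywhere.

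For $r\ge m$, let $f(r)=\frac1{\sqrt2}(1-r^2)\sqrt{1-m^2/r^2}$. Expanding the square shows that, almost everywhere,
$$\frac12|u'|^2+\frac14\eta^2=\frac12(\rho')^2+\frac12f(\rho)^2+\frac12\Big(\rho\theta'-\frac{m\eta}{\sqrt2\,\rho}\Big)^2+\frac m{\sqrt2}\,\eta\theta'. \tag{8}$$

**The inequality.** If $m=1$, integrating (8) gives $E(u)\ge\sqrt2\,q\ge J(q)$. The last inequality is strict unless $q=0$, so this case is settled.

Suppose $m<1$, and write $m=\cos\alpha$ with $0<\alpha\le\pi/2$. The infimum of $\rho$ is attained, and after a translation $\rho(0)=m$. Since $\rho(\pm\infty)=1$,
$$\int_{\mathbb R}\operatorname{sgn}(x)f(\rho)\rho'\,dx=2\int_m^1f(r)\,dr .$$
Integrating (8) therefore gives
$$E(u)=2\int_m^1f(r)\,dr+\sqrt2\,mq+D(u), \tag{9}$$
where
$$D(u)=\frac12\int_{\mathbb R}\big(\rho'-\operatorname{sgn}(x)f(\rho)\big)^2+\frac12\int_{\mathbb R}\Big(\rho\theta'-\frac{m\eta}{\sqrt2\,\rho}\Big)^2\ \ge0 .$$

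The soliton $U_\alpha$ has the same minimal modulus $m$, attained at $0$. By (3), it satisfies $\rho\rho'=s_\alpha\eta/\sqrt2$ and $\rho^2\theta'=m\eta/\sqrt2$, so $D(U_\alpha)=0$. Its value of $q$ is $p_\alpha$ (when $m>0$, its phase runs from $-\alpha$ to $\alpha$). Subtracting (9) for $U_\alpha$ from (9) for $u$, and using $\sqrt2\,m=J'(p_\alpha)$, we obtain
$$E(u)=\ell(q)+D(u),\qquad\text{where }\ \ell(q)=J(p_\alpha)+J'(p_\alpha)(q-p_\alpha).$$

The function $\ell$ is a tangent line to $J$. If $q\le\pi$, strict concavity gives $\ell(q)\ge J(q)$, with equality only for $q=p_\alpha$. If $q>\pi$, then $m>0$, so $\ell$ is strictly increasing, and the periodicity of $J$ gives $\ell(q)>J(q)$. In all cases $E(u)\ge J(q)$.

**The equality case.** Suppose that $E(u)=J(q)$ and $[P](u)\neq0$. By the above, $m<1$, $q=p_\alpha$ and $D(u)=0$.

Let $I$ be a component of the open set $\{\rho>m\}$. It does not contain $0$, so it has a finite endpoint $a$. Since $D(u)=0$, the function $s=\operatorname{sgn}(x)\sqrt{\rho^2-m^2}$ solves
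$$\sqrt2\,s'=\sin^2\alpha-s^2\quad\text{on }I .$$
It also tends to $0$ at every finite endpoint of $I$. By (3) and uniqueness for this equation, $s=s_\alpha(\cdot-a)$ on $I$. As $s_\alpha$ has only one zero, $I$ is a half-line. Moreover, $D(u)=0$ determines $\theta'$ from $\rho$, so $u=e^{i\gamma}U_\alpha(\cdot-a)$ on $I$ for some constant $\gamma$.

Since $\rho(\pm\infty)=1>m$, there are exactly two components, $(-\infty,a_-)$ and $(a_+,\infty)$, with $a_-\le0\le a_+$. Denote their phase constants by $\gamma_-$ and $\gamma_+$. Together these half-lines carry the energy $E(U_\alpha)$, which is all of $E(u)$. On $[a_-,a_+]$ we have $\eta=\sin^2\alpha>0$, which forces $a_-=a_+=0$.

Finally, (1) gives $[P](u)=p_\alpha+\frac12(\gamma_+-\gamma_-)$ modulo $\pi$. Since $q=p_\alpha$, we have $\gamma_+=\gamma_-$ modulo $2\pi$. Hence $u=e^{i\gamma_+}U_\alpha$. ∎

## 5. Two remarks

**Other cross-sections.** The authors of [1] note that their proof extends to $\mathbb R\times\mathbb T^2$. They expect it to extend to $\mathbb R\times M$ for compact $M$ of dimension at most two.

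Let $M$ be any compact connected Riemannian manifold of positive dimension. Normalize its measure to have mass one, and let $\mu_1$ be the first positive eigenvalue of its Laplacian. Define $X$, $E_\lambda$ and $[P]$ as above, with $\nabla_y$ in place of $\partial_y$. Section 3 uses only two facts about the cross-section: the Poincaré inequality, and the existence of a set of measure $p/\pi$ whose indicator is an $L^4$ limit of smooth functions. Both hold on $M$, with $\mu_1$ in place of $4\pi^2$. So the Theorem holds on $\mathbb R\times M$ in every dimension, with $\lambda_p^2\le3/(2\mu_1)$.

**The size of the constant.** By (iii), if the circumference is less than $\pi\sqrt{8/3}\approx5.13$, every dark soliton is the unique minimizer at its momentum, up to translation and phase shift. This uniform bound is within a factor $\sqrt3$ of the best possible one.

To see this, use the known negative direction of the black soliton (see [8, 9]). Take $\psi=U_{\pi/2}+w$ with $w=\varepsilon\operatorname{sech}(x/\sqrt2)\cos2\pi y$. Since $w$ is real, $[P](\psi)=\pi/2$. Since $U_{\pi/2}$ is purely imaginary and $-\partial_x^2w-(1-|U_{\pi/2}|^2)w=-w/2$, we get
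$$E_\lambda(\psi)=J(\pi/2)+\tfrac12\big(4\pi^2\lambda^2-\tfrac12\big)\|w\|^2+\tfrac14\|w^2\|^2 .$$
If $\lambda^2<1/(8\pi^2)$, this is less than $J(\pi/2)$ for small $\varepsilon\neq0$. Hence $\lambda_{\pi/2}^2\ge1/(8\pi^2)$.
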